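# A short proof of Avila's theorem on the convergence of Voros's exact quantization scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila proved that Voros's exact quantization map has a globally and exponentially attracting fixed point. We give a short proof of the full theorem. The new ingredient is a tangent-line inequality: after an exponential change of variable, the error along every orbit, however large initially, is dominated by the powers of a single stochastic matrix. The proof also makes explicit how the error bound depends on the initial point. It replaces Avila's sufficient condition for the existence of a fixed point by a necessary and sufficient one.

## 1. Introduction

### The map

Fix $0<\theta<\pi$ and put
$$
\kappa=\frac\theta\pi,\qquad \alpha=1+\kappa,\qquad \beta=\frac1{\sin\theta},\qquad
h(t)=\frac1\pi\arg\bigl(1+e^{t+i\theta}\bigr)\in(0,\kappa).
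$$
Let $Q=(Q_k)_{k\ge1}$ be a positive sequence. For a real sequence $x$ with $\sum_k e^{-x_k}<\infty$, define $Tx$ by
$$
\sum_{k\ge1}h\bigl((Tx)_j-x_k\bigr)=Q_j,\qquad j\ge1. \tag{1}
$$
This is the operator $T_{\theta,Q}$ of [A] in the logarithmic coordinates $x_k=\log X_k$. Write $\|v\|_\epsilon=\sup_k k^\epsilon|v_k|$. Inequalities between sequences, and functions of sequences, are understood coordinatewise.

**Theorem.** *Suppose that $Q_k=k+O(1)$ and that*
$$
\sum_{j\in S}Q_j>\frac\kappa2|S|^2\qquad\text{for every finite nonempty set } S \text{ of indices}. \tag{$*$}
$$

**(a)** *$T$ has a fixed point $p$ with $p_k=\alpha\log k+O(1/k)$. It has no fixed point with $x_k=\gamma\log k+O(1)$ and $\gamma\ne\alpha$.*

**(b)** *If $x_k=\alpha\log k+o(1)$, then the same holds for $Tx$, and $\|T^nx-p\|_0\to0$.*

**(c)** *If $0\le\epsilon<\alpha+1$ and $\|x-p\|_\epsilon<\infty$, then $\|Tx-p\|_\epsilon<\infty$.*

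**(d)** *If $0<\epsilon<2$, there are constants $C$ and $\lambda<1$, depending only on $\epsilon,\theta,Q$, such that*
$$
\|T^nx-p\|_\epsilon\le C\bigl(e^{\beta\|x-p\|_\epsilon}-1\bigr)\lambda^n
$$
*for all $n\ge0$ and all $x$ with $\|x-p\|_\epsilon<\infty$.*

*Conversely, if $(*)$ fails, then $T$ has no fixed point.*

### Previous results

Voros [V] showed that the even and odd spectra of the homogeneous anharmonic oscillator are fixed points of such maps. He observed exponential convergence of the iteration numerically.

Avila [A, Theorem 2.1] proved (a)–(d), with an unspecified dependence on $\|x-p\|_\epsilon$ in (d), under the hypotheses
$$
Q_k=k+O(1),\qquad Q_k>\kappa\left(k-\tfrac12\right).
$$
These imply $(*)$, because $\sum_{j\in S}(j-\frac12)\ge|S|^2/2$. So the theorem above contains his. He also noted that $(*)$ is necessary for the sets $S=\{1,\dots,k\}$. His application to the oscillator [A, Theorem 1.3] is recovered in Section 7.

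I know of no other proof of Avila's theorem. Eremenko [E] applied it to entire functions and PT-symmetric eigenvalue problems. Conti and Masoero [CM] studied the fixed point equation as a Bethe Ansatz system, and proved existence and uniqueness for large momentum through a nonlinear integral equation.

### What is new

The main new step is Lemma 2. For one fixed stochastic matrix $D$ and **every** $x$ at bounded distance from $p$,
$$
e^{\beta|Tx-p|}-1\;\le\;D\bigl(e^{\beta|x-p|}-1\bigr).
$$
Parts (b), (c) and (d) then follow in a few lines from one estimate on $D$. The existence argument is also shorter, since it constructs no subsolution, and it shows that $(*)$ is sufficient. The two proofs compare as follows.

| Step in [A] | Here |
|---|---|
| Lipschitz continuity and differentiability of $T$; Lipschitz continuity of $DT$ (§§2.3–2.4) | Replaced by Lemma 2 |
| Weak contraction and a separate uniqueness argument (§2.5) | Not needed |
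| Drift analysis for all growth exponents (§2.6) | One classical integral and a maximum principle |
| Two families of barriers, one of them a two-scale construction (§2.7) | One invariant set |
| Sandwich argument and precompactness of orbits (§2.7) | Not needed |
| Estimates on $DT(x)$, uniform over precompact sets and integrated along segments (§2.8) | An estimate for the single matrix $D$ |

Two ideas are retained from [A]. The first is monotone iteration from $\alpha\log(k+A)$ in Lemma 1. The second is the use of a limiting integral and a truncated power weight in Lemma 3. Both are proved in full here, and no result of [A] is assumed.

Comparing a convex monotone map with a stochastic matrix is a standard idea in nonlinear Perron–Frobenius theory; see [AG]. The observation here is that the elementary bound $|h''|\le\beta h'$ gives such a comparison for $T$ from both sides, in the variables $e^{\pm\beta x}$.

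## 2. The function $h$

The function $h$ increases from $0$ to $\kappa$, and
$$
h'(t)=\frac{\sin\theta}{2\pi(\cosh t+\cos\theta)}.
$$
This derivative is even and comparable to $e^{-|t|}$. Hence, for some $c=c(\theta)$,
$$
h(t)+h(-t)=\kappa,\qquad h'(t)\le ce^{-|t|},\qquad h(t)\le ce^t. \tag{2}
$$
If $\sum e^{-x_k}<\infty$, the function $t\mapsto\sum_k h(t-x_k)$ is therefore continuous and increases strictly from $0$ to $\infty$. So (1) does define $Tx$, and $x\le x'$ implies $Tx\le Tx'$.

By Cauchy–Schwarz, $\sin\theta\,|\sinh t|-\cos\theta\le\cosh t$. Thus
$$
|(\log h')'(t)|=\frac{|\sinh t|}{\cosh t+\cos\theta}\le\beta. \tag{3}
$$

The value of $\alpha$ enters through the identity
$$
\int_0^\infty h(-\alpha\log s)\,ds=\frac{\sin(\theta/\alpha)}{\sin(\pi/\alpha)}=1. \tag{4}
$$
Indeed, for $z>0$, integration by parts and Euler's beta integral give
$$
\int_0^\infty\log(1+zs^{-\alpha})\,ds=\int_0^\infty\frac{\alpha z\,ds}{s^\alpha+z}=\frac{\pi z^{1/\alpha}}{\sin(\pi/\alpha)}.
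$$
This extends analytically to $z\in\mathbb C\setminus(-\infty,0]$. Taking imaginary parts at $z=e^{i\theta}$ gives the first equality in (4). The second holds because $\theta/\alpha+\pi/\alpha=\pi$.

## 3. The fixed point

For a finite set $S$, pairing $(j,k)$ with $(k,j)$ and using (2) gives
$$
\sum_{j\in S}\sum_{k\ge1}h(x_j-x_k)=\frac\kappa2|S|^2+\sum_{j\in S}\sum_{k\notin S}h(x_j-x_k). \tag{5}
$$
At a fixed point the left side equals $\sum_{j\in S}Q_j$. This proves that $(*)$ is necessary. From now on we assume the hypotheses of the theorem.

**Lemma 1.** *$T$ has a fixed point $p$ with $e^{p_k/\alpha}=k+O(1)$, that is, $p_k=\alpha\log k+O(1/k)$.*

*Proof.* Since $\kappa<1$, we can choose $A>0$ with $\kappa(A+1)+\sup_k|Q_k-k|\le A$. Let
$$
\mathcal B=\{x:\ |e^{x_k/\alpha}-k|\le A\ \text{ for all }k\}.
$$
Since $\alpha>1$, the map $T$ is defined on $\mathcal B$. We first show that $T\mathcal B\subset\mathcal B$.

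Put $g(s)=h(-\alpha\log s)$ for $s>0$ and $g(s)=\kappa$ for $s\le0$. Then $g$ is nonincreasing and $0<g\le\kappa$. For $x\in\mathcal B$ and $y=e^{(Tx)_j/\alpha}$, equation (1) reads $Q_j=\sum_k g(e^{x_k/\alpha}/y)$. Comparing this sum with integrals and using (4), we get
$$
y-\kappa(A+1)\le\int_{A+1}^\infty g(s/y)\,ds\le Q_j\le\int_{-A}^\infty g(s/y)\,ds=y+\kappa A.
$$
Hence $|y-j|\le\kappa(A+1)+|Q_j-j|\le A$, as required.

The largest element of $\mathcal B$ is $x^0_k=\alpha\log(k+A)$. Its iterates $x^n=T^nx^0$ therefore decrease to a limit $p$, with $p_k\in[-\infty,\infty)$. For $k>A$ we have $p_k\ge\alpha\log(k-A)$. So the set $S=\{k:p_k=-\infty\}$ is finite, and $\sum_{k\notin S}e^{-p_k}<\infty$.

Since $x^{n+1}\le x^n$, equation (1) gives $Q_j\le\sum_k h(x^n_j-x^n_k)$. By (5) and (2),
$$
\sum_{j\in S}Q_j\le\frac\kappa2|S|^2+c\sum_{j\in S}e^{x^n_j}\sum_{k\notin S}e^{-p_k}\;\longrightarrow\;\frac\kappa2|S|^2\qquad(n\to\infty).
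$$
By $(*)$, the set $S$ is empty. Thus $p\in\mathcal B$.

Finally let $n\to\infty$ in $Q_j=\sum_k h(x_j^{n+1}-x^n_k)$. The terms are dominated by the summable sequence $h(x^0_j-p_k)$, so $Tp=p$. ∎

## 4. Domination by one matrix

Define
$$
D_{jk}=\frac{h'(p_j-p_k)}{\sum_l h'(p_j-p_l)},\qquad \Delta(x)=e^{\beta|x-p|}-1.
$$
The entries of $D$ are positive, and each row sums to $1$.

**Lemma 2.** *If $x-p$ is bounded, then $\Delta(Tx)\le D\Delta(x)$. Consequently all iterates of $x$ are defined, and*
$$
\beta\,|T^nx-p|\le\Delta(T^nx)\le D^n\Delta(x)\qquad(n\ge0). \tag{6}
$$

*Proof.* For $\sigma=\pm\beta$ and all real $s,t$,
$$
\sigma\,[h(t)-h(t-s)]\le h'(t)\,(e^{\sigma s}-1). \tag{7}
$$
To see this, note that the right side minus the left side vanishes at $s=0$. Its derivative in $s$ is $\sigma[e^{\sigma s}h'(t)-h'(t-s)]$. By (3),
$$
e^{-\beta|s|}h'(t)\le h'(t-s)\le e^{\beta|s|}h'(t).
$$
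So the derivative is nonnegative for $s>0$ and nonpositive for $s<0$, which proves (7).

Write $x=p+u$ and $Tx=p+v$. Fix $j$ and apply (7) with $t=p_j-p_k$ and $s=u_k-v_j$, so that $t-s=(Tx)_j-x_k$. Now sum over $k$. By (1), the left sides add up to $\sigma(Q_j-Q_j)=0$. Therefore
$$
0\le\sum_kD_{jk}\bigl(e^{\sigma(u_k-v_j)}-1\bigr),
\qquad\text{and so}\qquad
e^{\sigma v_j}\le\sum_kD_{jk}e^{\sigma u_k}\le\sum_kD_{jk}e^{\beta|u_k|}.
$$
Choose the sign so that $\sigma v_j=\beta|v_j|$, and subtract $1$. This gives $\Delta(Tx)\le D\Delta(x)$. In particular $Tx-p$ is bounded, and (6) follows by induction. ∎

## 5. The linear estimate

**Lemma 3.**

1. *If $0\le\epsilon<\alpha+1$, then $\sum_kD_{jk}k^{-\epsilon}=O(j^{-\epsilon})$.*
2. *If $0<\epsilon<2$, there are $N\ge1$ and $\lambda<1$ such that the sequence $w_k=\max(k,N)^{-\epsilon}$ satisfies $Dw\le\lambda w$.*

*Proof.* Let $0\le\epsilon<\alpha+1$. With $r=\lceil js\rceil/j$, put
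$$
R_j(\epsilon)=\frac1j\sum_k h'(p_k-p_j)\Bigl(\frac kj\Bigr)^{-\epsilon}
=\int_0^\infty h'\bigl(p_{\lceil js\rceil}-p_j\bigr)\,r^{-\epsilon}\,ds .
$$
By Lemma 1, the integrand tends to $h'(\alpha\log s)s^{-\epsilon}$ as $j\to\infty$. By Lemma 1 and (2), it is at most $C\min(r^\alpha,r^{-\alpha})\,r^{-\epsilon}$, with $C$ independent of $j$ and $s$.

For $s\le1$ we have $s\le r\le1$, so this is at most $C\max(1,s^{\alpha-\epsilon})$. For $s>1$ we have $r\ge s$, so it is at most $Cs^{-\alpha}$. These bounds are integrable, because $\alpha-\epsilon>-1$ and $\alpha>1$. By dominated convergence,
$$
R_j(\epsilon)\to I(\epsilon):=\int_0^\infty h'(\alpha\log s)\,s^{-\epsilon}\,ds\in(0,\infty).
$$
Hence
$$
j^\epsilon\sum_kD_{jk}k^{-\epsilon}=\frac{R_j(\epsilon)}{R_j(0)}\longrightarrow\frac{I(\epsilon)}{I(0)}, \tag{8}
$$
which proves part 1.

Now let $0<\epsilon<2$; note that $2<\alpha+1$. Substituting $s\mapsto1/s$ on $(0,1)$ and using that $h'$ is even, we find
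$$
I(0)-I(\epsilon)=\int_1^\infty h'(\alpha\log s)\,(1-s^{-\epsilon})(1-s^{\epsilon-2})\,ds>0.
$$
So there are $\mu<1$ and $N\ge1$ such that the left side of (8) is at most $\mu$ for $j>N$. Since $w_k\le k^{-\epsilon}$, it follows that $(Dw)_j\le\mu w_j$ for $j>N$.

For each of the finitely many $j\le N$ we have $(Dw)_j<\max_kw_k=w_j$, because $w$ is nonconstant and $D$ is positive and stochastic. Thus $\lambda=\sup_j(Dw)_j/w_j<1$. ∎

## 6. Proof of the theorem

The necessity of $(*)$ was shown after (5).

**(a)** Lemma 1 provides $p$. Suppose that $x$ is a fixed point with $x_k=\gamma\log k+O(1)$ and $\gamma\ne\alpha$. Then $x_k-p_k$ tends to $+\infty$ or to $-\infty$, so it attains its minimum or its maximum at some index $j$. The differences
$$
h(x_j-x_k)-h(p_j-p_k),\qquad k\ge1,
$$
are then all nonpositive or all nonnegative, and they are not all zero. But their sum is $Q_j-Q_j=0$, a contradiction.

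**(b)** Here $\Delta(x)_k\to0$. Take $w$ and $\lambda$ from Lemma 3 with $\epsilon=1$. For every $\delta>0$ there is $C_\delta$ with $\Delta(x)\le\delta+C_\delta w$. By (6),
$$
\beta\,|(T^nx)_k-p_k|\le\delta+C_\delta\lambda^nw_k .
$$
Since $\delta$ is arbitrary, taking $n=1$ and $k\to\infty$ gives the first assertion. Taking the supremum over $k$ and letting $n\to\infty$ gives the second.

**(c)** Let $L=e^{\beta\|x-p\|_\epsilon}-1$. By convexity of the exponential, $\Delta(x)_k\le Lk^{-\epsilon}$. Now apply (6) with $n=1$ and part 1 of Lemma 3.

**(d)** Take $N,w,\lambda$ from part 2 of Lemma 3. They do not depend on $x$. With $L$ as in (c), we have $\Delta(x)_k\le Lk^{-\epsilon}\le LN^\epsilon w_k$. By (6),
$$
\beta\,|(T^nx)_k-p_k|\le LN^\epsilon\lambda^nw_k\le LN^\epsilon\lambda^nk^{-\epsilon}.
$$
This is (d), with $C=N^\epsilon/\beta$. ∎

## 7. The anharmonic oscillator

Let $E_0<E_1<\cdots$ be the eigenvalues of $-d^2/dq^2+q^{2M}$ on $L^2(\mathbb R)$, where $M>1$. (In [A], $M$ is an integer; the deduction below does not use this.) Put $\theta=\pi\frac{M-1}{M+1}$, so that $\alpha=\frac{2M}{M+1}$. Consider either parity:
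$$
\begin{aligned}
\text{even:}\quad &P_k=E_{2k-2}, & Q_k&=k-\tfrac34+\tfrac\kappa4,\\
\text{odd:}\quad &P_k=E_{2k-1}, & Q_k&=k-\tfrac14-\tfrac\kappa4.
\end{aligned}
$$
To connect the differential operator with $T$, we use the same two published facts as Avila:

- $E_k\sim\nu k^\alpha$ for some $0<\nu<\infty$ [V, §2.1].
- $\log P$ is a fixed point of $T$ [V, §3.1].

**Corollary** ([A, Theorem 1.3]). *Let $X$ be a positive sequence with $X_k\sim2^\alpha\nu k^\alpha$, and let $X^{(n)}=\exp(T^n\log X)$. Then*
$$
\sup_k k^{-\alpha}|X^{(n)}_k-P_k|\to0.
$$
*If moreover $X_k=P_k+O(k^{\alpha-\epsilon})$ with $0<\epsilon<2$, then*
$$
\sup_k k^{-\alpha+\epsilon}|X^{(n)}_k-P_k|\le C(X,\epsilon)\,\lambda^n,
$$
*where $\lambda=\lambda(\epsilon)<1$ does not depend on $X$.*

*Proof.* We have $Q_k-\kappa(k-\frac12)=(1-\kappa)(k-\frac12\mp\frac14)>0$, so the theorem applies.

Put $a=\log(2^\alpha\nu)$. By (1), $T$ commutes with adding constants. Hence $\log P-a$ is a fixed point of the form $\alpha\log k+o(1)$. By (b) it equals $p$.

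Let $x=\log X-a$. Then $X^{(n)}=Pe^{T^nx-p}$. Since $P_k=O(k^\alpha)$ and $\|T^nx-p\|_0$ is bounded in $n$,
$$
|X^{(n)}_k-P_k|\le C(X)\,k^\alpha\,|(T^nx)_k-p_k|.
$$
The first claim follows from (b). The additional hypothesis says that $\|x-p\|_\epsilon<\infty$, so the second follows from (d). ∎
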